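\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hK}{\widehat{\mathcal{K}}}

\begin{document}
\title{Exact Shortcuts to Parameter Sweeps without Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary response curve can be read from one finite-time parameter sweep if the lag behind the steady state is removed. Shortcuts to Parameter Sweeps (STPS) remove it with an escort field. This field must generally be learned from stationary samples covering the whole parameter range, and any learning error can bias the result. Here we construct an exact sweep that needs no escort field, score, or training data. The bare dynamics is supplemented by pairs of oppositely weighted walkers, which are generated from the drift and annihilate on contact. For dissipative diffusions, with or without detailed balance, we prove that the weighted ensemble follows the stationary state at any speed and gives an unbiased response at every parameter value. Accuracy $\epsilon$ over an interval of dimensionless length $\Lambda$ costs $O((1+\Lambda)\epsilon^{-2})$, with a constant that depends on the system only through one nonconvexity parameter. For bounded observables we prove a matching lower bound, which holds even for methods that are given the exact density and escort field.
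\end{abstract}
\maketitle

\emph{Introduction.}--Derivatives of steady-state averages with respect to a control parameter are central to sensitivity analysis, model calibration, and transport theory, and they are often needed over a whole interval. For a nonequilibrium steady state (NESS), whose density is unknown, most estimators work at one parameter value at a time. Likelihood-ratio and Malliavin weights trade truncation bias against variance \cite{Glynn,Warren}. Tangent methods need sufficiently contracting dynamics to keep their variance finite \cite{Assaraf}, and coupled finite differences retain a step-size bias \cite{Darshan}. Weak derivatives \cite{HHW} and coupled chains \cite{GlynnRhee,Jacob,Douc} avoid these tradeoffs, and Wang and Rhee recently obtained an exactly unbiased stationary derivative at a fixed parameter \cite{WangRhee}. Applied on a grid, however, these methods need a new burn-in at every node and an interpolation between nodes.

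Shortcut methods instead add a control that cancels the lag of a driven system \cite{Kato,Berry,VJ,LQT}. Xiang, Cheng, and Li used this idea in Shortcuts to Parameter Sweeps (STPS) to obtain a response curve from a single sweep \cite{STPS}. Their construction is exact if the escort field and the stationary score are exact. In their many-body examples the unknown fields are learned from stationary samples at $113$ parameter values, and they leave error bounds and cost scaling open. An imperfect escort can be corrected by exponential reweighting \cite{Jarzynski,HatanoSasa,VJ,NETS}, but the weights require the density up to normalization. The exact counterdiabatic generator can also be built from Fokker--Planck eigenmodes \cite{Cranganore}, which requires a spatial grid. Neither route applies to a high-dimensional NESS with unknown density.

Here we sample the counterdiabatic generator directly. An unbiased estimate of the derivative of the stationary state is a signed measure, and injecting it into the running sweep cancels the lag. The corrected sweep supplies the input for the next estimate, so the construction is self-consistent. The estimates use known ingredients: a likelihood-ratio weight multiplied by a sum along coupled trajectories \cite{Douc,WangRhee}, and reflection coupling \cite{LR,Eberle}. Randomly launched auxiliary pairs appear in Ref.~\cite{Gupta}, and annihilating signed walkers in fermion Monte Carlo \cite{Kalos}. Our contribution is to turn these ingredients into an exact shortcut and to show that it is stable, with no explicit dependence on dimension, and optimal in cost.

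The construction covers all three systems studied in Ref.~\cite{STPS}. All results are analytical, and complete derivations are given in the Supplemental Material.

\emph{Stationary response from walker pairs.}--Consider
\begin{equation}
\dd\bm X_t=\bm b(\bm X_t,\lambda)\,\dd t+\sqrt{2D}\,\dd\bm W_t \label{sde}
\end{equation}
in $\mathbb R^n$, with $\lambda$ in a closed interval of length $\Delta\lambda$. The drift is smooth, and each of its derivatives that involves $\bm x$ is bounded. We assume that it is dissipative,
\begin{equation}
(\bm x-\bm y)\cdot[\bm b(\bm x,\lambda)-\bm b(\bm y,\lambda)]\le\kappa|\bm x-\bm y|-\gamma|\bm x-\bm y|^2, \label{diss}
\end{equation}
with $\gamma>0$ and $\kappa\ge0$. This allows multiple wells and nonconservative forces. We use units in which $D=\gamma=1$.

Define a length $\ell$ by $\ell^2=n+(\kappa+\max_\lambda|\bm b(\bm 0,\lambda)|)^2$, and set $z(\bm x)=(1+|\bm x|^2/\ell^2)^{1/2}$ and $V=e^z$. Choose $F>0$ such that
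\begin{equation}
|\partial_\lambda\bm b|\le Fz,\qquad|\partial_\lambda^2\bm b|\le F^2z. \label{F}
\end{equation}
The dimensionless length of the interval is $\Lambda=F\Delta\lambda$.

Let $\rho_\lambda$ be the stationary law. We write $\mu f=\int f\,\dd\mu$, let kernels act on measures from the right, and denote $\lambda$ derivatives of $\rho_\lambda$ by primes. The response of an observable $A(\bm x,\lambda)$ is
\begin{equation}
R_A(\lambda)\equiv\partial_\lambda(\rho_\lambda A)=\rho_\lambda'A+\rho_\lambda\,\partial_\lambda A .
\end{equation}
We assume that $A$ is continuously differentiable in $\lambda$, and that $A$ and $\partial_\lambda A$ are bounded by a polynomial in $|\bm x|$. No smoothness in $\bm x$ is needed.

To sample $\rho_\lambda'$ and $\rho_\lambda''$ we use \emph{probes} of order $j=1,2$. A probe consists of two copies $\bm X,\bm Y$ of Eq.~\eqref{sde}, started at one point $\bm x$ with $\lambda$ frozen. During $0\le t\le1$ the first copy accumulates the weights
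\begin{gather}
q_j(t)=\frac1{\sqrt2}\int_0^t\bm g_j\cdot\dd\bm W,\nonumber\\
\bm g_1=\partial_\lambda\bm b,\qquad\bm g_2=\partial_\lambda^2\bm b+2q_1\partial_\lambda\bm b . \label{weights}
\end{gather}
Meanwhile the second copy is driven by
\begin{equation}
\dd\widetilde{\bm W}=\dd\bm W+\bm e\,(\dd B-\bm e\cdot\dd\bm W),\qquad\bm e=\bm g_j/|\bm g_j|, \label{split}
\end{equation}
where $B$ is an independent scalar Wiener process and $\bm e$ is a fixed unit vector when $\bm g_j=\bm0$. Only the noise component that enters $q_j$ is resampled. Functions of $\bm Y$ are therefore uncorrelated with $q_j$, while $\bm Y$ stays within a distance of order one of $\bm X$ in any dimension.

For $t>1$ the copies are reflection coupled,
\begin{equation}
\dd\widetilde{\bm W}=\dd\bm W-2\hat{\bm r}\,(\hat{\bm r}\cdot\dd\bm W),\qquad\hat{\bm r}=\frac{\bm X-\bm Y}{|\bm X-\bm Y|}, \label{mirror}
\end{equation}
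until they meet at a time $T\ge1$. With $q_j\equiv q_j(1)$, the probe returns
\begin{equation}
\hK_j(\bm x,\cdot)=q_j\sum_{1\le k<T}\left(\delta_{\bm X_k}-\delta_{\bm Y_k}\right), \label{probe}
\end{equation}
where $k$ runs over integers. The mean kernels $\K_j=\E\hK_j$ satisfy
\begin{equation}
\rho_\lambda'=\rho_\lambda\K_1,\qquad\rho_\lambda''=\rho_\lambda(\K_2+2\K_1^2). \label{deriv}
\end{equation}
These identities require input distributed according to $\rho_\lambda$, which a bare sweep does not provide.

\emph{Stationary transport by pair creation.}--Let $\lambda(t)$, $0\le t\le\tau$, be a continuously differentiable protocol, and let $\mathcal L_\lambda$ be the generator of Eq.~\eqref{sde}. By Eq.~\eqref{deriv}, $\mu_t=\rho_{\lambda(t)}$ solves
\begin{equation}
\partial_t\mu_t=\mu_t\big(\mathcal L_{\lambda(t)}+\dot\lambda\,\K_1\big).
\end{equation}
The second term is a Markov analogue of Kato's adiabatic generator \cite{Kato}. Since the equation is linear, it can be simulated by branching.

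One replica starts from a single walker of weight $1$ drawn from $\rho_{\lambda(0)}$. This root walker follows the bare swept dynamics. An independent Poisson clock rings at rate $\alpha$. At a ring at time $s$ the sweep is paused, and every walker launches an independent first-order probe at $\lambda(s)$. If the parent has weight $\omega$, each pair in Eq.~\eqref{probe} joins the population with weights
\begin{equation}
\pm\,\omega\,q_1\,\dot\lambda(s)/\alpha .
\end{equation}
When the sweep resumes, each pair follows the swept dynamics under the coupling \eqref{mirror}, with its own noise. It is removed when its two members meet.

Let $\widehat\rho_t=\sum_i\omega_i\delta_{\bm X^i_t}$ be the weighted population. Our first result is that, for every protocol and every $\alpha>0$,
\begin{equation}
\E\,\widehat\rho_t=\rho_{\lambda(t)},\qquad0\le t\le\tau, \label{track}
\end{equation}
with finite variance and finite expected cost. This is the tracking property of STPS, obtained from the drift alone.

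Even the initial stationary sample can be avoided. The drifts $-(1-\vartheta)\bm x+\vartheta\,\bm b(\bm x,\lambda(0))$, $0\le\vartheta\le1$, all satisfy Eq.~\eqref{diss}, so one may start from a standard Gaussian and sweep $\vartheta$ first.

\emph{Response of unknown stationary densities.}--The response is read from the same population. Take $\tau$ to be an integer, and draw an independent uniform time $t_k$ in each interval $[k,k+1]$. For $t$ in this interval define
\begin{equation}
\widehat\nu_t=\widehat\rho_k\hK_1+\bm 1_{\{t_k\le t\}}\,\dot\lambda(t_k)\,\widehat\rho_{t_k}\big(\hK_2+2\hK_1\hK_1\big). \label{nu}
\end{equation}
Each factor $\hK_j$ stands for fresh probes launched from every weighted point on its left, at the current parameter value. Their outputs are stored and do not join the population. Our second result is that
\begin{equation}
\widehat R_A(\lambda(t))=\widehat\nu_tA+\widehat\rho_t\,\partial_\lambda A \label{est}
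\end{equation}
has mean exactly $R_A(\lambda(t))$, and finite variance, for every $t$. Two readouts per unit time thus give the whole curve without interpolation bias, and the stored points serve all observables.

\emph{Cost and optimality.}--Signed branching schemes can be exponentially unstable. Here annihilation prevents this. Define
\begin{equation}
w(\bm x,\bm y)=\bm 1_{\{\bm x\ne\bm y\}}(1+|\bm x-\bm y|)\,[V(\bm x)+V(\bm y)],
\end{equation}
together with $[A]=\sup_{\bm x\ne\bm y}|A(\bm x)-A(\bm y)|/w(\bm x,\bm y)$ and $\|f\|_V=\sup|f|/V$. The seminorm $[A]$ is at most $\sup|A|$ and at most the Lipschitz constant of $A$. We measure cost by the total simulated time of all walkers and probes, plus the number of stored points.

Our third result is that there are positive constants $\alpha$, $c_*$, and $C$, depending only on $\kappa$, with the following property. If $F\max|\dot\lambda|\le c_*$, then the mean number of walkers never exceeds $2$, one replica has expected cost at most $C\tau$, and
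\begin{equation}
\big[\operatorname{Var}\widehat R_A(\lambda)\big]^{1/2}\le C\big(F[A]+\|\partial_\lambda A\|_V\big) \label{var}
\end{equation}
throughout the sweep. The constants depend on neither $n$ nor $\tau$.

A linear protocol of duration $\tau=\lceil\Lambda/c_*\rceil$ therefore suffices. For a $\lambda$-independent observable with $[A]\le1$, averaging $O(\epsilon^{-2})$ replicas gives root-mean-square error at most $\epsilon F$ at every $\lambda$, with
\begin{equation}
\text{expected cost}=O\big((1+\Lambda)\,\epsilon^{-2}\big). \label{cost}
\end{equation}

Our fourth result is that this order cannot be improved. Take the translated trap $\bm b=-\bm x+\lambda F\bm e_1$, where $\bm e_1$ is the first coordinate vector, and let $\epsilon\le1/80$. Suppose a randomized algorithm accesses $A$ through point evaluations and attains the above error for every $|A|\le1$. Then, for some such $A$,
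\begin{equation}
\E[\text{number of evaluations}]\ge10^{-5}(1+\Lambda)\,\epsilon^{-2}. \label{lower}
\end{equation}
The algorithm may use the exact density, score, and escort field free of charge. In this worst-case sense, perfect learning would save at most a constant factor.

\emph{Benchmark systems.}--The translated trap illustrates the mechanism. Its probe gives $\E[q_1\,\bm e_1\cdot(\bm X_k-\bm Y_k)]=F(e^{1-k}-e^{-k})$, which sums to $F$. Pair creation thus adds the velocity $F\dot\lambda$ to the mean position, just as the known auxiliary force does \cite{LQT}. By comparison, the normalized Jarzynski weight of the bare sweep has second moment at least $\exp[2\Lambda^2/(2+\tau)]$. Keeping it bounded requires $\tau$ of order $\Lambda^2$, whereas pair creation requires only order $\Lambda$. Resampling improves exponential reweighting \cite{Syed} but still needs the density.

The two many-body systems of Ref.~\cite{STPS} have $N$ harmonically trapped particles with pair potential $a\,e^{-r^2/2\sigma^2}$, without or with a rotational force. Both satisfy Eq.~\eqref{diss} for all $N$, all $a>0$, and any rotation strength, so Eqs.~\eqref{track} and \eqref{est} are exact for them. If $Na/\sigma^2$ stays below the smallest trap stiffness by a fixed margin, then $\kappa=0$, and a sweep of duration $O(\sqrt N)$ covers a fixed range of stiffness.

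\emph{Discussion.}--Pair creation removes the need for exact auxiliary fields in STPS and provides error and cost bounds for a single-sweep method. At equilibrium it can also correct a learned escort field $\bm u$. Let $\bm s$ be the known score, add the force $-\dot\lambda\bm u$ to the swept drift, and use
\begin{equation}
\bm g_1=\partial_\lambda\bm s-\nabla(\nabla\cdot\bm u+\bm u\cdot\bm s) \label{resid}
\end{equation}
in the probes that create pairs. Equation~\eqref{track} remains exact, provided that the escorted drift is regular and dissipative as above. The speed limit is now set by the size of this residual, which is the one penalized in the gradient-transport loss of Ref.~\cite{STPS}. For an exact escort all pair weights vanish and STPS is recovered.

The results have several limits. Signed weights make this a computational shortcut and not a laboratory control. The drift and two of its parameter derivatives must be available. A fixed bank of stationary samples cannot replace them in an exact method, since two families of translated traps can agree on a parameter grid and have different responses. The constants obtained here grow as $e^{O(\kappa^2)}$. They are very large for the many-body parameters simulated in Ref.~\cite{STPS}, where practical efficiency remains to be tested. The lower bound is a worst case over bounded observables, and an exact escort may do better for smooth ones. Finally, we treat continuous-time paths, as does the exact theory of STPS, and do not bound time-discretization error.

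Vector-valued controls are covered by parametrizing a path in control space. It would be useful to find particle-wise couplings that give size-independent constants for extended nonconvex systems, and to extend the residual form \eqref{resid} beyond equilibrium.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary materials: Exact Shortcuts to Parameter Sweeps without Learning}
\end{center}

These materials prove the statements of the main text. We set $D=\gamma=1$ and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The constants $c,c_0,C,C_0,C_1,C_2$ depend only on $\kappa$, and $C(p)$ depends also on $p$. A constant $C'$ may depend on the model and is used only in qualitative arguments.

\section{Probes and stationary response}

\subsection{Moment and meeting estimates}

Consider a pair that is split at $\bm x$ by Eq.~\eqref{split} during $0\le t\le1$, is reflection coupled until $T$, and moves together afterwards. For $t>1$ we allow any deterministic parameter schedule. Both $\bm W$ and $\widetilde{\bm W}$ are Wiener processes in the joint filtration, by L\'evy's characterization. Each member therefore follows the bare dynamics.

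We use the following elementary fact twice. Suppose $\dd\xi\le(k-\xi)\,\dd t+\dd\mathcal M$, where $k\ge0$ and $\mathcal M$ is a continuous martingale with $\dd\langle\mathcal M\rangle\le8\,\dd t$. Integration and the exponential martingale inequality give, for all real $\theta$,
\begin{equation}
\xi_t\le e^{-t}\xi_0+k+I_t,\qquad I_t=\int_0^te^{-(t-s)}\dd\mathcal M_s,\qquad\E e^{\theta I_t}\le e^{2\theta^2}. \label{S-ou}
\end{equation}

\emph{Confinement.} Equation~\eqref{diss} with $\bm y=\bm0$ gives $\bm x\cdot\bm b\le\ell|\bm x|-|\bm x|^2$. Since $\nabla z=\bm x/(\ell^2z)$,
\begin{equation}
|\nabla z|\le1,\qquad\nabla^2z\le n/\ell^2\le1,\qquad\bm b\cdot\nabla z\le1-\frac{z^2-1}{z}\le2-z .
\end{equation}
Thus Eq.~\eqref{S-ou} applies to $z(\bm X_t)$ with $k=3$, and
\begin{equation}
\|z(\bm X_t)\|_p\le C(p)\,z(\bm x),\qquad\|V(\bm X_t)\|_p\le C(p)\,V(\bm x)^{e^{-t}}. \label{S-V}
\end{equation}
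The same bounds hold for $\bm Y_t$.

\emph{Weights.} The Burkholder--Davis--Gundy inequality gives $\|q_j(t)\|_p\le C(p)\sup_{s\le1}\|\bm g_j(s)\|_p$ for $p\ge2$ and $t\le1$. We use Eqs.~\eqref{F} and \eqref{S-V} for $j=1$, and then the Cauchy--Schwarz inequality for $j=2$, to obtain
\begin{equation}
\|q_j(t)\|_p\le C(p)\,F^jz(\bm x)^j. \label{S-q}
\end{equation}

\emph{Separation.} Let $r_t=|\bm X_t-\bm Y_t|$ and $\xi_t=(1+r_t^2)^{1/2}$. The noise in $\bm X-\bm Y$ has rank one. Its variance rate is $4$ during splitting and $8$ during reflection. As a function of $\bm X-\bm Y$, $\xi$ has gradient and Hessian of norm at most one, so its It\^o correction is at most $4$. By Eq.~\eqref{diss}, the drift contributes at most $(\kappa r-r^2)/\xi\le\kappa+1-\xi$. Equation~\eqref{S-ou} with $\xi_0=1$ and $k=\kappa+5$ yields
\begin{equation}
\|1+r_t\|_p\le C(p),\qquad t\ge0. \label{S-r}
\end{equation}
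The rank-one form of Eq.~\eqref{split} is what makes this bound independent of $n$.

\emph{Meeting.} During reflection, $\dd r\le(\kappa-r)\,\dd t+\sqrt8\,\hat{\bm r}\cdot\dd\bm W$. Following the concave-function method of Ref.~\cite{Eberle}, define
\begin{equation}
\psi(r)=1+r+m(1-e^{-\theta r}),\qquad4\theta=\kappa+1,\qquad m\theta=(\kappa+1)e^{\theta(2\kappa+1)} .
\end{equation}
Then $\psi$ is increasing, $1\le\psi\le(1+m)(1+r)$, and
\begin{equation}
4\psi''+(\kappa-r)\psi'=\kappa-r-m\theta(1+r)e^{-\theta r}\le-\frac{1+r}2\le-c_0\psi,\qquad c_0=\frac1{2(1+m)} .
\end{equation}
For the first inequality, use $m\theta e^{-\theta r}\ge\kappa+1$ when $r\le2\kappa+1$, and $\kappa-r\le-(1+r)/2$ otherwise. Hence $e^{c_0t}\psi(r_t)$, stopped at $T$, is a supermartingale for $t\ge1$, and
\begin{equation}
\Pr(T>t)\le e^{-c_0(t-1)}\,\E\psi(r_1)\le Ce^{-c_0t}. \label{S-T}
\end{equation}

The product $q_jw(\bm X_t,\bm Y_t)$ has four factors: $q_j$, $\bm1_{\{T>t\}}$, $1+r_t$, and $V(\bm X_t)+V(\bm Y_t)$. We apply H\"older's inequality with each factor in $L^8$. For $t\ge1$, Eqs.~\eqref{S-V}--\eqref{S-r} and \eqref{S-T} bound the $L^2$ norm by $CF^jz(\bm x)^je^{-c_0t/8}V(\bm x)^{1/e}$. Since $z^2e^{z/e}\le Ce^z$, we obtain, with $c=c_0/8$,
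\begin{equation}
\boxed{\;\Pr(T>t)\le Ce^{-ct},\qquad\|q_j\,w(\bm X_t,\bm Y_t)\|_2\le CF^je^{-ct}\,V(\bm x),\qquad t\ge1.\;} \label{S-key}
\end{equation}

\subsection{Derivatives of the stationary state}

Let $P=P_\lambda$ be the unit-time transition kernel at fixed $\lambda$. By Eq.~\eqref{S-V} and the Krylov--Bogoliubov argument, a stationary law exists, and every stationary law satisfies $\rho_\lambda(V^p)\le C(p)$. For two reflection-coupled copies started at $\bm x$ and $\bm y$, the supermartingale bound and the Cauchy--Schwarz inequality give, for $k\ge1$,
\begin{equation}
|P^kf(\bm x)-P^kf(\bm y)|\le C\|f\|_V\,e^{-c_0k/2}\,\psi(|\bm x-\bm y|)^{1/2}\big[V(\bm x)^{1/e}+V(\bm y)^{1/e}\big].
\end{equation}
Averaging over $\bm y\sim\rho_\lambda$ gives $\|P^kf-\rho_\lambda f\|_V\le C'e^{-c_0k/2}\|f\|_V$. The stationary law is therefore unique. Moreover,
\begin{equation}
Z_\lambda f=\sum_{k\ge0}(P^kf-\rho_\lambda f)
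\end{equation}
is a bounded operator in the norm $\|\cdot\|_V$, with $(1-P)Z_\lambda f=f-\rho_\lambda f$.

The drifts grow at most linearly, so Girsanov's theorem gives $P_\mu f(\bm x)=\E[L_\mu f(\bm X_1)]$ for any other parameter value $\mu$, where
\begin{equation}
L_\mu=\exp\left(\frac1{\sqrt2}\int_0^1\delta\bm b\cdot\dd\bm W-\frac14\int_0^1|\delta\bm b|^2\,\dd t\right),\qquad\delta\bm b=\bm b(\bm X_t,\mu)-\bm b(\bm X_t,\lambda).
\end{equation}
At $\mu=\lambda$ its first derivative is $q_1$. By It\^o's formula, its second derivative is
\begin{equation}
q_1^2-\frac12\int_0^1|\partial_\lambda\bm b|^2\,\dd t+\frac1{\sqrt2}\int_0^1\partial^2_\lambda\bm b\cdot\dd\bm W=q_2 .
\end{equation}
At general $\mu$, the ratio $\partial_\mu^jL_\mu/L_\mu$ is the corresponding weight for the dynamics at $\mu$. For $j\le3$, the argument for Eq.~\eqref{S-q} bounds its $L^2$ norm under that dynamics by $C'z(\bm x)^j$. Hence $\E|\partial_\mu^jL_\mu\,f(\bm X_1)|\le C'\|f\|_VV(\bm x)$, uniformly in $\mu$. Taylor's formula with integral remainder then shows that $P_\lambda$ is twice continuously differentiable in operator norm, with
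\begin{equation}
(\partial_\lambda^jP)f(\bm x)=\E[q_jf(\bm X_1)],\qquad j=1,2. \label{S-dP}
\end{equation}

We next use the standard perturbation identity for stationary laws \cite{Schweitzer,HH}. Because $\rho_\mu P_\mu=\rho_\mu$,
\begin{equation}
\rho_\mu(P_\mu-P_\lambda)Z_\lambda=\rho_\mu(1-P_\lambda)Z_\lambda=\rho_\mu-\rho_\lambda .
\end{equation}
Thus $\rho_\mu=\rho_\lambda[1-(P_\mu-P_\lambda)Z_\lambda]^{-1}$ for $\mu$ near $\lambda$. This expression is twice continuously differentiable, and its Neumann series gives
\begin{equation}
\boxed{\;\rho_\lambda'=\rho_\lambda\K_1,\qquad\rho_\lambda''=\rho_\lambda(\K_2+2\K_1^2),\qquad\K_j=(\partial_\lambda^jP)Z_\lambda .\;} \label{S-deriv}
\end{equation}

\subsection{Mean of a probe}

It remains to identify $\K_j$ with the mean of Eq.~\eqref{probe}. For $\|f\|_V<\infty$, the variable $f(\bm Y_1)$ is a square-integrable functional of $\widetilde{\bm W}$. It is therefore a constant plus a stochastic integral against $\widetilde{\bm W}$. Equation~\eqref{split} gives
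\begin{equation}
\dd\langle q_j,\widetilde{\bm W}\rangle=2^{-1/2}\,[\bm g_j-\bm e(\bm e\cdot\bm g_j)]\,\dd t=\bm0,
\end{equation}
so $\E[q_jf(\bm Y_1)]=0$. Conditioning at time $1$ and using Eq.~\eqref{S-dP}, we find
\begin{equation}
\E\,\hK_jf(\bm x)=\sum_{k\ge0}\E\big[q_j\{P^kf(\bm X_1)-P^kf(\bm Y_1)\}\big]=\sum_{k\ge0}(\partial_\lambda^jP)P^kf(\bm x)=\K_jf(\bm x). \label{S-mean}
\end{equation}
Equation~\eqref{S-key} justifies exchanging the sum and the expectation. The last equality holds because $\partial_\lambda^jP$ annihilates constants. This proves Eq.~\eqref{deriv}.

\section{Exact transport and response}

\subsection{Stability of the population}

Let $v=\max|\dot\lambda|$, and let $\bm X^0_t$ be the root walker. Define
\begin{equation}
S_t=\sum_{\text{pairs}}|\omega|\,w(\bm X_t,\bm Y_t),\qquad\Gamma_t=V(\bm X^0_t)+S_t\ \ge\sum_{\text{walkers}}|\omega_i|\,V(\bm X^i_t).
\end{equation}
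We first condition on the ring times $s_1<s_2<\cdots$ and write $\|\cdot\|_*$ for the conditional $L^2$ norm. The root is independent of the clock. Equation~\eqref{S-V} and the stationary moment bound therefore give $\|V(\bm X^0_t)\|_*\le C_0$.

Consider the $k$th pair of a probe launched at $s_l$. At sweep time $t$ it has age $k+t-s_l$. Its parameter was frozen up to age $k$ and has followed the protocol since, so Eq.~\eqref{S-key} applies. Condition also on the population just before $s_l$, and apply Minkowski's inequality to the sums over parents and over $k$. The pairs born at $s_l$ then contribute to $S_t$ a term whose $L^2$ norm is at most
\begin{equation}
\frac v\alpha\,\Gamma_{s_l-}\sum_{k\ge1}CFe^{-c(k+t-s_l)}=\eta\,e^{-c(t-s_l)}\,\Gamma_{s_l-},\qquad\eta\equiv\frac{C_1Fv}\alpha .
\end{equation}
A further application of Minkowski's inequality gives
\begin{equation}
\|S_t\|_*\le\eta\sum_{s_l\le t}e^{-c(t-s_l)}\big(C_0+\|S_{s_l-}\|_*\big).
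\end{equation}
By induction over the rings, $\|S_t\|_*\le C_0\zeta_t$. Here $\zeta$ starts from zero, obeys $\dot\zeta=-c\zeta$ between rings, and jumps by $\eta(1+\zeta)$ at each ring. After $l$ rings we have $1+\zeta\le(1+\eta)^l$. Since the number of rings is Poisson distributed, $\sup_{t\le\tau}\|\Gamma_t\|_2$ is finite for every $v$ and $\alpha$.

Now suppose $\eta\le1$ and $\alpha\le c/7$. A jump takes $\zeta^2$ to at most $(2\zeta+\eta)^2\le8\zeta^2+2\eta^2$. Therefore
\begin{equation}
\frac{\dd}{\dd t}\E\zeta^2\le(7\alpha-2c)\,\E\zeta^2+2\alpha\eta^2\le-c\,\E\zeta^2+c\,\eta^2,
\end{equation}
and $\E\zeta_t^2\le\eta^2$ for all $t$.

The number $\mathcal N_t$ of walkers obeys a similar recursion. By Eq.~\eqref{S-key}, a probe launched at $s$ leaves on average at most $2\sum_{k\ge1}Ce^{-c(k+t-s)}=C_2e^{-c(t-s)}$ walkers at time $t$. The conditional mean of $\mathcal N_t$ is thus at most $1+\tilde\zeta_t$, where $\tilde\zeta$ is defined like $\zeta$ with $C_2$ in place of $\eta$. Its mean satisfies
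\begin{equation}
\frac{\dd}{\dd t}\E\tilde\zeta=-c\,\E\tilde\zeta+\alpha C_2(1+\E\tilde\zeta).
\end{equation}
This mean is finite for every $\alpha$, and it stays below $1$ if $\alpha C_2\le c/2$.

Choose $\alpha=\min\{c/7,\,c/(2C_2)\}$ and $c_*=\alpha/C_1$. For $Fv\le c_*$ we have shown that
\begin{equation}
\boxed{\;\E\,\mathcal N_t\le2,\qquad\|S_t\|_2\le CFv,\qquad\|\Gamma_t\|_2\le2C_0,\qquad0\le t\le\tau.\;} \label{S-stab}
\end{equation}

\subsection{Exact stationary transport}

Let $Q_{s,t}$ be the transition kernel of the bare swept dynamics, and set $\bar\rho_t=\E\widehat\rho_t$. Removing a pair when its members meet does not change $\widehat\rho_t$, because their contributions would cancel from then on. Later rings change neither the motion nor the weights of existing walkers. By Eq.~\eqref{S-mean}, the pairs born at a ring at time $s$ therefore contribute the conditional mean $\alpha^{-1}\dot\lambda(s)\,\widehat\rho_{s-}\K_1Q_{s,t}$ at time $t$. Since rings occur at rate $\alpha$,
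\begin{equation}
\bar\rho_t=\rho_{\lambda(0)}Q_{0,t}+\int_0^t\dot\lambda(s)\,\bar\rho_s\,\K_1\,Q_{s,t}\,\dd s, \label{S-duh}
\end{equation}
where $\K_1$ is evaluated at $\lambda(s)$. All terms are absolutely integrable by Sec.~II\,A.

We next show that $\rho_{\lambda(t)}$ solves the same equation. Take a smooth, compactly supported $f$ and set $\phi_s=Q_{s,t}f$. The spatial derivatives of the drift are bounded, so $\phi_s$ has bounded spatial derivatives and solves $\partial_s\phi_s=-\mathcal L_{\lambda(s)}\phi_s$. Stationarity and Eq.~\eqref{S-deriv} give
\begin{equation}
\frac{\dd}{\dd s}\big(\rho_{\lambda(s)}\phi_s\big)=\dot\lambda\,\rho'_{\lambda(s)}\phi_s-\rho_{\lambda(s)}\mathcal L_{\lambda(s)}\phi_s=\dot\lambda\,\rho_{\lambda(s)}\K_1Q_{s,t}f . \label{S-back}
\end{equation}
Integration from $0$ to $t$ gives Eq.~\eqref{S-duh} for $\rho_{\lambda(t)}$.

Let $d_t=\sup_{\|f\|_V\le1}|\bar\rho_tf-\rho_{\lambda(t)}f|$, which is bounded on $[0,\tau]$ by Sec.~II\,A. The operators $Q_{s,t}$ and $\K_1$ have norms at most $C$ and $CF$, by Eqs.~\eqref{S-V} and \eqref{S-key}. Hence $d_t\le CFv\int_0^td_s\,\dd s$, and Gronwall's inequality gives $d_t=0$. Thus
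\begin{equation}
\boxed{\;\E\,\widehat\rho_t=\rho_{\lambda(t)}\;} \label{S-track}
\end{equation}
for every speed and every $\alpha>0$. Equation~\eqref{S-back} can be integrated piece by piece, so the proof also covers consecutive sweeps, with $\ell$ and $F$ chosen for their union. This includes the initial sweep from a Gaussian.

\subsection{Operational response formula}

The readout probes and the times $t_k$ use independent randomness. For $k\le t\le k+1$, Eqs.~\eqref{S-deriv}, \eqref{S-mean}, and \eqref{S-track} give
\begin{equation}
\E\,\widehat\nu_t=\rho'_{\lambda(k)}+\int_k^t\dot\lambda(s)\,\rho''_{\lambda(s)}\,\dd s=\rho'_{\lambda(t)} .
\end{equation}
The estimator \eqref{est} is therefore unbiased.

For a sum of weighted pairs $\widehat\mu$, write $S(\widehat\mu)=\sum|\omega|w$. Then $|\widehat\mu A|\le[A]\,S(\widehat\mu)$, and the sum of $|\omega|V$ over its points is at most $S(\widehat\mu)$. For any random collection of weighted points, Eq.~\eqref{S-key} and conditional Minkowski give
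\begin{equation}
\Big\|S\Big(\sum_i\omega_i\,\hK_j(\bm x_i,\cdot)\Big)\Big\|_2\le CF^j\,\Big\|\sum_i|\omega_i|V(\bm x_i)\Big\|_2 .
\end{equation}
We apply this once to each single-probe term of Eq.~\eqref{nu}, and twice to $\hK_1\hK_1$. This yields $\|S(\widehat\nu_t)\|_2\le CF(1+Fv)\sup_s\|\Gamma_s\|_2$. Also $|\widehat\rho_t\,\partial_\lambda A|\le\|\partial_\lambda A\|_V\Gamma_t$. Therefore
\begin{equation}
\boxed{\;\E\widehat R_A=R_A,\qquad\|\widehat R_A\|_2\le\big\{CF(1+Fv)[A]+\|\partial_\lambda A\|_V\big\}\sup_{s\le\tau}\|\Gamma_s\|_2 .\;}
\end{equation}
The right-hand side is always finite. For $Fv\le c_*$, Eq.~\eqref{S-stab} reduces it to Eq.~\eqref{var}.

A probe simulates two copies for a time $T$ and returns at most $2T$ points. By Eq.~\eqref{S-key}, $\E T\le C$ uniformly in the starting point. Single and compound probes thus have expected cost at most $C$ per parent. Each unit of sweep time contains two readouts and, on average, $\alpha$ rings. One replica therefore has expected cost at most $C(1+\alpha)\,\tau\sup_t\E\mathcal N_t$. This is always finite, and it is at most $C\tau$ for our choice of $\alpha$. Averaging independent replicas gives Eq.~\eqref{cost}.

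\subsection{Approximate escort fields at equilibrium}

Assume $\bm b=\bm s=\nabla\ln\rho_\lambda=-\beta\nabla H$. Let $\bm u(\bm x,\lambda)$ have the same regularity as $\bm b$. Suppose that $\bm b-\dot\lambda\bm u$ also satisfies Eq.~\eqref{diss}, and include this drift in the maximum that defines $\ell$. The transport residual
\begin{equation}
\chi=\partial_\lambda\ln\rho_\lambda-\nabla\cdot\bm u-\bm u\cdot\bm s
\end{equation}
has zero stationary mean, and integration by parts gives $\rho_\lambda(\chi f)=\rho_\lambda'f+\rho_\lambda(\bm u\cdot\nabla f)$. Its gradient is Eq.~\eqref{resid} and grows at most linearly, so $F_u=\sup|\nabla\chi|/z$ is finite.

The probes still run with the frozen bare drift, but now use $\bm g_1=\nabla\chi$. Let $f$ be smooth and bounded, with bounded derivatives. It\^o's isometry and reversibility give
\begin{equation}
\E_{\rho_\lambda}[q_1f(\bm X_1)]=\int_0^1\rho_\lambda\big(\nabla\chi\cdot\nabla e^{t\mathcal L}f\big)\,\dd t=-\int_0^1\rho_\lambda\big(\chi\,\mathcal Le^{t\mathcal L}f\big)\,\dd t=\rho_\lambda[\chi(f-Pf)].
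\end{equation}
We replace $f$ by $P^kf$ and sum over $k$. The sum telescopes, so the mean probe kernel $\K_u$ satisfies $\rho_\lambda\K_uf=\rho_\lambda(\chi f)$.

Now let $Q_{s,t}$ be the escorted transition kernel, whose generator is $\mathcal L-\dot\lambda\,\bm u\cdot\nabla$. Equation~\eqref{S-back} becomes
\begin{equation}
\frac{\dd}{\dd s}\big(\rho_\lambda\phi_s\big)=\dot\lambda\,\big[\rho_\lambda'\phi_s+\rho_\lambda(\bm u\cdot\nabla\phi_s)\big]=\dot\lambda\,\rho_\lambda\K_u\phi_s .
\end{equation}
For $j=1$, Sec.~I\,A used only dissipativity, the bound on the drift at the origin, and $|\bm g_1|\le Fz$. Equations~\eqref{S-stab} and \eqref{S-track} therefore hold with $F_u$ in place of $F$. The response follows from the equilibrium identity $R_A=\rho_\lambda\partial_\lambda A-\beta\operatorname{Cov}_\lambda(A,\partial_\lambda H)$. Its estimate is unbiased if the product of means is taken from two independent replicas.

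\section{Comparison with other methods}

\subsection{Lower bound for arbitrary algorithms}

We use a random-sign construction of the kind that is standard in Monte Carlo complexity \cite{Heinrich}. For the translated trap with $\lambda\in[0,\Delta\lambda]$ and an observable depending only on $x_1$,
\begin{equation}
\frac{R_A(\lambda)}F=\int A(y)\,h(y-\lambda F)\,\dd y,\qquad h(y)=y\varphi(y),
\end{equation}
where $\varphi$ is the standard normal density. Set $J=\lfloor\Lambda/10\rfloor+1\ge(1+\Lambda)/11$ and $\delta=40\epsilon\le1/2$. For $j=0,\dots,J-1$, let $\lambda_j=10j/F$, and divide the block $[10j,10j+1)$ into $K$ equal cells.

Given $\bm\theta\in\{\pm1\}^J$, let $A$ take independent values $\pm1$ on the cells, with mean $\theta_j\delta$ in block $j$. Let $A$ vanish outside the blocks. All other blocks are at distance at least $9$ from $10j$, so
\begin{equation}
\theta_j\,\E_{\bm\theta}\frac{R_A(\lambda_j)}F\ge\delta\,[\varphi(0)-\varphi(1)-2\varphi(9)]\ge0.15\,\delta=6\epsilon .
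\end{equation}
The variance of $R_A(\lambda_j)/F$ is at most $K^{-1}\int h^2$. We choose $K$ so that this is at most $\epsilon^2$. The algorithm's estimate of $R_A(\lambda_j)/F$ is then within $2\epsilon$ of $\E_{\bm\theta}R_A(\lambda_j)/F$ in root mean square. By Chebyshev's inequality, its sign equals $\theta_j$ with probability at least $8/9$.

Compare $\bm\theta^+=(1,\dots,1)$ with the vector whose $j$th sign is reversed. The two laws of the algorithm's record differ by at least $7/9$ in total variation. By Pinsker's inequality, their relative entropy is at least $2(7/9)^2>1$. Only the first query to a cell of block $j$ adds relative entropy, and it adds
\begin{equation}
\delta\ln\frac{1+\delta}{1-\delta}\le4\delta^2 .
\end{equation}
If $\mathcal Q_j$ counts the queries in that block, the chain rule for relative entropy gives $4\delta^2\,\E_{\bm\theta^+}\mathcal Q_j\ge1$. Summing over $j$,
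\begin{equation}
\E_{\bm\theta^+}\sum_j\mathcal Q_j\ge\frac J{6400\,\epsilon^2}\ge\frac{1+\Lambda}{70400\,\epsilon^2}.
\end{equation}
At least one realization of $A$ requires this many queries on average, which proves Eq.~\eqref{lower}. The dynamics is the same for every $A$, so complete knowledge of it does not affect the bound.

\subsection{Exponential reweighting}

For the same trap, let $y(t)=F\lambda(t)$ be the center. The normalized Jarzynski weight is $\mathcal W=\exp\int_0^\tau\dot y\,(\bm e_1\cdot\bm X_t-y)\,\dd t$. It is log-normal with mean one, so $\E\mathcal W^2=e^{2\Sigma}$, where $\Sigma=-\E\ln\mathcal W$. The lag $p=y-\E[\bm e_1\cdot\bm X_t]$ obeys $\dot y=\dot p+p$ and $p(0)=0$. Hence
\begin{equation}
\Sigma=\tfrac12p(\tau)^2+\int_0^\tau p^2\,\dd t,\qquad\Lambda=p(\tau)+\int_0^\tau p\,\dd t .
\end{equation}
The Cauchy--Schwarz inequality gives $\Sigma\ge\Lambda^2/(2+\tau)$, which is the minimal dissipation found in Ref.~\cite{SS}. This gives the second-moment bound quoted in the main text, for every protocol.

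\subsection{The many-body systems of STPS}

In the original units, the drift is the sum of a harmonic force with smallest stiffness $k_{\min}$, a skew-symmetric linear force, and the Gaussian-core force $\bm f_{\rm int}$. The skew part does not contribute to Eq.~\eqref{diss}, and $\bm f_{\rm int}$ is bounded together with all its derivatives. The assumptions therefore hold with $\gamma=k_{\min}$ and $\kappa=2\sup|\bm f_{\rm int}|$. The potential energy, which is the observable used in Ref.~\cite{STPS}, grows quadratically and is admissible.

The Hessian of the pair potential is bounded below by $-a/\sigma^2$, and $\sum_{i<j}|\bm v_i-\bm v_j|^2\le N\sum_i|\bm v_i|^2$ for any vectors $\bm v_i$. Equation~\eqref{diss} thus also holds with $\kappa=0$ and $\gamma=k_{\min}-Na/\sigma^2$, whenever this number is positive. In that case $\bm b(\bm0,\lambda)=\bm0$ gives $\ell=\sqrt{2N}$ in reduced units. A stiffness sweep has $\partial_\lambda^2\bm b=\bm0$ and $|\partial_\lambda\bm b|=O(|\bm x|)=O(\ell z)$. Hence $F$, $\Lambda$, and $\tau$ are all $O(\sqrt N)$.

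\end{document}
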